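\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\X{{\mathrm X}}
\def\R{\mathbb R}
\def\G{\mathcal G}
\def\T{\mathbf T}
\def\SI{\mathcal S}

\begin{document}
\begin{frontmatter}
\title{Failure of strong factorisation of the Hardy space on Euclidean spaces and stratified nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the weak factorisation of Coifman, Rochberg and Weiss cannot in general be reduced to one term. If $T$ is an even singular integral on $\R^n$ with real-analytic symbol, or the second order Riesz transform $R_j^tR_j$ on a stratified nilpotent Lie group, then the functions $g\,Th-h\,T^tg$ with real $g,h\in L^2$ form a meagre subset of the real Hardy space $H^1$. Unlike the recently discovered obstruction for the Jacobian, this one is invisible locally. The result follows from a general criterion for the non-surjectivity of quadratic compensated compactness quantities. As an application, no $2\times2$ determinant of singular integrals with real-analytic symbols has range $H^1(\R^n)$, and the pressure term of the three-dimensional Navier--Stokes equations does not fill $H^1(\R^3)$.
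\end{abstract}
\end{frontmatter}

\section{Introduction and statement of main results}

This paper asks whether every function in the real Hardy space is a single bilinear or quadratic expression in singular integrals. We prove that for a large class of such expressions it is not. All functions are real-valued unless stated otherwise.

Recall the Riesz factorisation theorem: each holomorphic $H^1$ function on the disc or the half-plane is a product of two $H^2$ functions. On the boundary, this says that every $f\in H^1(\R)$ equals $g\,Hh+h\,Hg$ for some $g,h\in L^2(\R)$, where $H$ is the Hilbert transform. For a singular integral $T$ with transpose $T^t$, the corresponding form is
$$\Pi_T(g,h)=g\,Th-h\,T^tg .$$
Coifman, Rochberg and Weiss \cite{CRW} wrote every $f\in H^1(\R^n)$ as an infinite sum of such terms. Any one smooth homogeneous $T$ which is not a multiple of the identity suffices for this; see Uchiyama \cite{U} and Miyachi \cite{M}. Duong, H.-Q.~Li, J.~Li and Wick \cite{DLLW} proved this weak factorisation for the Riesz transforms on stratified groups. They remark, without proof, that strong factorisation is false in $H^1(\R^n)$. We know of no earlier proof that any non-zero form $\Pi_T$ fails to be onto.

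There has been recent progress on a related problem. Coifman, Lions, Meyer and Semmes \cite{CLMS} showed that the Jacobian and other compensated compactness quantities lie in $H^1$, and asked whether the Jacobian is onto. Guerra, Koch and Lindberg \cite{GKL} proved that surjectivity would imply a uniform estimate. Lindberg \cite{L} studied the question for general quadratic quantities, including those coming from commutators. In December 2026 Suragan \cite{S} settled the case of the Jacobian, by constructing a continuous function which is not a Jacobian even locally.

These results lead to the following question. Does one have
\begin{align}\label{Question}
H^1=\{\Pi_T(g,h):\ g,h\in L^2\}\ ?
\end{align}
We give a negative answer for a wide class of self-adjoint $T$, on $\R^n$ and on stratified nilpotent Lie groups $\G$.

We point out that a local counterexample like that of \cite{S} cannot exist here. Suppose the kernel of $T$ is smooth, homogeneous and not zero. Given a ball $B$, the argument for the kernel lower bound in \cite[Section 3]{DLLW} gives a ball $B'$, disjoint from $B$, with $|T\chi_{B'}|\geq c>0$ on $B$. Take $h=\chi_{B'}$ and $g=\chi_Bf/Th$. Then $\Pi_T(g,h)=f$ on $B$, for every $f\in L^2(B)$. Our obstruction instead uses the logarithm in the $H^1$ norm of a concentrated function.

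To be more specific, let $\SI$ be the algebra of real, smooth, homogeneous singular integrals of convolution type on $\G$ (see Section 2). It contains the identity and the Riesz transforms $R_j=\X_j(-\Delta)^{-1/2}$, $1\le j\le n$. Let $\T$ be an $m\times k$ matrix with entries in $\SI$, and let $J$ be a real symmetric $m\times m$ matrix with
\begin{align}\label{null}
\T^tJ\,\T=0 .
\end{align}
Put $\Phi(y)=\langle Jy,y\rangle$ for $y\in\R^m$. Then $\Phi(\T w)\in H^1(\G)$ for all $w\in L^2(\G,\R^k)$. For a unit vector $e\in L^2(\G)$ and a constant vector $y\in\R^m$, let
$$p_e(y)=\|\T^t(e\,Jy)\|_2 .$$
This number is small when the linearisation of $\Phi$ at the state $y$ can hardly produce the profile $e$. We call a compact set $Y\subset\R^m$ \emph{degenerate} if there is $C_Y$ with the following property. For each $\eta>0$ there are finitely many unit vectors $e_1,\dots,e_K\in L^2(\G)$ such that, for every $y\in Y$, some numbers $a_i=a_i(y)\ge0$ satisfy
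\begin{align}\label{deg}
\sum_{i=1}^Ka_i=1,\qquad K\sum_{i=1}^K a_i^2\,p_{e_i}(y)^2\le C_Y\big(|\Phi(y)|+\eta\big).
\end{align}
In other words, the harmonic mean of the numbers $p_{e_i}(y)^2$ is at most $C_Y(|\Phi(y)|+\eta)$.

We have two main results. The first is a general criterion. Its point is that only the states in a certain cone have to be degenerate.

\begin{theorem}\label{thm0}
Suppose that $\G$ is a stratified nilpotent Lie group and that \eqref{null} holds. Suppose there is a quadratic form $q$ on $\R^m$, possibly indefinite, such that
\begin{enumerate}
\item[(i)] $\int_\G q(\T w)\,dx>0$ for every non-zero $w\in L^2(\G,\R^k)$;
\item[(ii)] every compact subset of $\{y:q(y)>0\}$ is degenerate.
\end{enumerate}
Then $\{\Phi(\T w):w\in L^2(\G,\R^k)\}$ is meagre in $H^1(\G)$.
\end{theorem}

The second answers the question in \eqref{Question}.

\begin{theorem}\label{thm1}
Suppose that $\G$ is a stratified nilpotent Lie group. Let $T\in\SI$ be self-adjoint, and suppose its spectrum on $L^2(\G)$ is an interval whose endpoints are not eigenvalues. Then
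$$\{g\,Th-h\,T^tg:\ g,h\in L^2(\G)\}$$
is meagre in $H^1(\G)$. In particular, this holds
\begin{enumerate}
\item[(a)] on $\R^n$, for every $T\in\SI$ with a non-constant even symbol which is real-analytic off the origin, such as $R_iR_j$ when $n\geq2$;
\item[(b)] on every $\G$ with $n\ge2$, for $T=R_j^tR_j$, $j=1,\dots,n$.
\end{enumerate}
\end{theorem}

As an application, we show that the planar Jacobian belongs to a large family of quantities, none of which is onto.

\begin{theorem}\label{thm2}
{\rm(a)} Let $A,B\in\SI$ on $\R^n$ have symbols which are real-analytic off the origin, and let $A^tB=B^tA$. Then
$$\{Ag\,Bh-Bg\,Ah:\ g,h\in L^2(\R^n)\}$$
is meagre in $H^1(\R^n)$.

{\rm(b)} The functions $\sum_{i,j}\partial_iu_j\,\partial_ju_i$, where $u\in\dot W^{1,2}(\R^3,\R^3)$ and $\operatorname{div}u=0$, form a meagre subset of $H^1(\R^3)$.
\end{theorem}

The condition $A^tB=B^tA$ says exactly that the determinant always has integral zero. The choice $A=R_1$, $B=R_2$ on $\R^2$ recovers the non-surjectivity of the planar Jacobian proved in \cite{S}. The quantity in (b) is minus the Laplacian of the pressure of an incompressible flow. Our proofs use both real scalars and the exponent $2$. They do not decide \eqref{Question} for the first order transforms $R_j$.

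The paper is arranged as follows. Section 2 contains the preliminaries. Theorem \ref{thm0} is proved in Section 3. In Section 4 we verify its hypotheses for determinants and prove Theorem \ref{thm1}. The last section contains the proof of Theorem \ref{thm2}.

\section{Preliminaries on stratified nilpotent Lie groups $\G$ and on singular integrals}

We refer to \cite{F,FS} for the following facts. The group $\G$ has identity $o$, dilations $\delta_r$, Haar measure $dx$ and homogeneous dimension $Q$. The left-invariant fields $\X_1,\dots,\X_n$ form a basis of the first layer, and $\Delta=\sum_j\X_j^2$. Let $d$ be the Carnot--Carath\'eodory metric and $\rho(x)=d(x,o)$. Balls are taken with respect to $d$, and $|B(x,r)|=r^Q$. We give $H^1(\G)$ its atomic norm. The abelian case $\G=\R^n$ is included.

The class $\SI$ consists of the operators $Tf=f*\kappa$, where $\kappa$ is a real distribution, homogeneous of degree $-Q$ and smooth away from $o$. These are Calder\'on--Zygmund operators which commute with left translations and dilations. They form an algebra which is closed under transposition and contains the $R_j$; see \cite{CG}. If $e\in C_c^\infty(\G)$ has mean zero, the smoothness of $\kappa$ gives
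\begin{align}\label{decay}
|Te(x)|\le C_{e,T}\,\rho(x)^{-Q-1}\quad\text{for large }\rho(x).
\end{align}
We use the upper bound for the commutator $[b,T]=bT-Tb$ (see \cite{CRW,KL}):
\begin{align}\label{upper}
\|[b,T]\|_{2\to2}\lesssim\|b\|_{\rm BMO}.
\end{align}
We also recall that $\log\rho\in{\rm BMO}$, and that $\|\log M\chi_E\|_{\rm BMO}\lesssim1$ whenever $0<|E|<\infty$. Here $M$ is the Hardy--Littlewood maximal operator. The latter is the theorem of Coifman and Rochberg \cite{CR}, whose proof uses only the doubling property. Composition with a Lipschitz function multiplies a BMO norm by at most twice the Lipschitz constant.

Throughout, $\omega=\min(\rho^{1/2},\rho^{-1/2})$.

\begin{lemma}\label{lem compact}
Let $T\in\SI$ and $\varphi\in C_c^\infty(\G)$. Then $[\varphi,T]$ is compact on $L^2(\G)$. If $\varphi$ is constant near $o$, then for each $\varepsilon>0$ there are finitely many $e_l,e_l'\in C_c^\infty(\G\setminus\{o\})$ such that, for all $w,w'\in L^2(\G)$,
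$$\Big|\langle[\varphi,T]w,w'\rangle-\sum_l\langle w,e_l\rangle\langle w',e_l'\rangle\Big|\le\varepsilon\|w\|_{L^2(\omega)}\|w'\|_{L^2(\omega)} .$$
\end{lemma}

\begin{proof}
The kernel of $[\varphi,T]$ is $(\varphi(x)-\varphi(x'))\kappa(x'^{-1}x)$. Its part in $\{d(x,x')<\tau\}$ is $O(d(x,x')^{1-Q})$, so it has norm $O(\tau)$ on $L^2$ by Schur's test. If $\varphi$ is constant near $o$ and $\tau$ is small, this part is supported in a fixed compact subset of $(\G\setminus\{o\})^2$, on which $\omega\approx1$ in both variables.

The remaining part is bounded by $C_\tau(1+d(x,x'))^{-Q}$, and it vanishes unless $x$ or $x'$ lies in $\operatorname{supp}\varphi$. Hence it belongs to $L^2(\omega(x)^{-1}\omega(x')^{-1}dx\,dx')$. In particular it is Hilbert--Schmidt, which gives compactness. Finite sums of tensor products of functions in $C_c^\infty(\G\setminus\{o\})$ are dense in this weighted space, which gives the second assertion.
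\end{proof}

By \eqref{null} we have $\langle J\T w,\T(\varphi w)\rangle=0$. Therefore
\begin{align}\label{exchange}
\int_\G\varphi\,\Phi(\T w)\,dx=\langle[\varphi,\T]w,\,J\T w\rangle,\qquad\varphi\in C_c^\infty(\G).
\end{align}
Together with \eqref{upper} and the duality $H^1=({\rm VMO})^*$ of \cite{CW}, this shows that $\Phi(\T w)\in H^1(\G)$. Together with Lemma \ref{lem compact}, it shows that
\begin{align}\label{weak}
w_l\rightharpoonup w\ \text{ in }L^2\quad\Longrightarrow\quad\Phi(\T w_l)\to\Phi(\T w)\ \text{ in }\mathcal D'(\G).
\end{align}
The next lemma is an instance of the open mapping principle of \cite{GKL}.

\begin{lemma}\label{lem open}
If the range of $w\mapsto\Phi(\T w)$ is not meagre in $H^1(\G)$, then there is $C_0$ such that
\begin{align}\label{solv}
\text{every }f\in H^1(\G)\text{ equals }\Phi(\T w)\text{ for some }w\text{ with }\|w\|_2^2\le C_0\|f\|_{H^1}.
\end{align}
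\end{lemma}

\begin{proof}
The sets $F_R=\{\Phi(\T w):\|w\|_2^2\le R\}$ are invariant under left translations. By \eqref{weak} they are closed under distributional limits. Their union over $R\in\mathbb N$ is not meagre, so some $F_R$ contains a closed ball of $H^1(\G)$, with centre $f_1$ and radius $\tau>0$. If $\|f\|_{H^1}\le\tau$, translation invariance gives $f+f_1(z\,\cdot)\in F_R$ for all $z\in\G$. Letting $z\to\infty$ we obtain $f\in F_R$. By homogeneity, $C_0=R/\tau$ works.
\end{proof}

{\bf Notation:} $\langle\cdot,\cdot\rangle$ denotes the inner product of $\R^m$ or of $L^2$. Constants implicit in $\lesssim$ and $O(\cdot)$ may depend on $\G$, $\T$, $J$, $q$ and $C_0$. Other dependences are indicated where they occur.

\section{A criterion for non-surjectivity and proof of Theorem \ref{thm0}}

In this section we assume (i), (ii) and \eqref{solv}, and derive a contradiction. We first show that solutions can be chosen with $q(\T w)\le0$ on an open set where the datum vanishes (Proposition \ref{prop sign}). We then show that this is impossible for a concentrated datum.

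\subsection{Oscillating functions}

A stratified group need not contain a lattice. The following lemma replaces periodic oscillations.

\begin{lemma}\label{lem osc}
Let $\gamma>0$, and let $e_1,\dots,e_K\in C_c^\infty(\G)$ have mean zero and $\|e_i\|_2=1$. Put $N_i(z)=\|\T^t(e_iz)\|_2$ for $z\in\R^m$. There are $\nu_1,\dots,\nu_K\in L^\infty(\G)$ such that the functions $\nu_i^r=\nu_i\circ\delta_{1/r}$ satisfy, as $r\to0$,
\begin{align}\label{osc1}
\nu_i^r\to0,\qquad(\nu_i^r)^2\to1\quad\text{weak* in }L^\infty,\qquad\nu_i^r\nu_l^r=0\quad(i\ne l),
\end{align}
and, for all $z_1,\dots,z_K\in L^2(\G,\R^m)$,
\begin{align}\label{osc2}
\limsup_{r\to0}\Big\|\T^t\sum_i\nu_i^rz_i\Big\|_2\le\Big(\sum_i\int_\G N_i(z_i(x))^2dx\Big)^{1/2}+\gamma\Big(\sum_i\|z_i\|_2^2\Big)^{1/2}.
\end{align}
\end{lemma}

\begin{proof}
Let $R$ be large, with $\operatorname{supp}e_i\subset B(o,R)$. Choose disjoint balls $B(x_i,R)$, $1\le i\le K$, and a ball $B(o,S)$ containing them. Let $\{c_\alpha\}$ be a maximal $2S$-separated subset of $\G$. Partition $\G$ into Borel sets $V_\alpha$ with $B(c_\alpha,S)\subset V_\alpha\subset B(c_\alpha,2S)$, and define
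$$\nu_i(x)=\sum_\alpha|V_\alpha|^{1/2}e_i\big((c_\alpha x_i)^{-1}x\big).$$
The balls $B(c_\alpha x_i,R)$ are pairwise disjoint, so the $\nu_i$ are bounded and have disjoint supports. On each $V_\alpha$, the average of $\nu_i$ is $0$ and that of $\nu_i^2$ is $1$. The cells $\delta_rV_\alpha$ have diameter at most $4Sr$, so \eqref{osc1} follows.

The averages of $z_i$ over these cells converge to $z_i$ in $L^2$. It therefore suffices to prove the inequality in \eqref{osc2} for fixed $r$ and for functions constant on the cells. By dilation we may take $r=1$. If $z_i=z_{i\alpha}$ on $V_\alpha$, then
$$\T^t\sum_i\nu_iz_i=\sum_{i,\alpha}|V_\alpha|^{1/2}F_{i\alpha}\big((c_\alpha x_i)^{-1}\,\cdot\big),\qquad F_{i\alpha}=\T^t(e_iz_{i\alpha}).$$
Split each $F_{i\alpha}$ into its parts inside and outside $B(o,R)$. The translated inner parts have disjoint supports, and they contribute at most the first term in \eqref{osc2}.

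By \eqref{decay}, the outer part is bounded by $C|z_{i\alpha}|\Omega$, where $\Omega=\rho^{-Q-1}\chi_{\{\rho\ge R\}}$ and $C$ depends on the $e_i$ but not on $R$. We have $\|\Omega\|_1\lesssim R^{-1}$. The disjointness of the balls gives $\sum_{i,\alpha}\Omega((c_\alpha x_i)^{-1}x)\lesssim R^{-Q-1}$. By the Cauchy--Schwarz inequality, the sum of the outer parts has squared norm
$$\lesssim C^2R^{-Q-2}\sum_{i,\alpha}|V_\alpha||z_{i\alpha}|^2 .$$
This is at most $\gamma^2\sum_i\|z_i\|_2^2$ when $R$ is large.
\end{proof}

\subsection{Solutions on the zero set of the datum}

By \eqref{deg}, an oscillation of amplitude $\sigma$ in the datum costs energy at least of order $\sigma^2/|\Phi|$ at a degenerate state, and $1/|s|$ is not integrable at $s=0$. For the Jacobian, this mechanism and the use of oscillating test functions to detect the energy are due to Suragan \cite{S}. Here many states are not degenerate, so the mechanism gives no contradiction by itself. We use it in an extremal problem to select solutions which avoid the degenerate states.

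\begin{lemma}\label{lem avoid}
Let $f\in H^1(\G)$ vanish on a bounded open set $U$. Let $Y$ be a degenerate compact set, and let $0<\varepsilon<1$. There is $w\in L^2(\G,\R^k)$ with
$$\|\Phi(\T w)-f\|_{H^1}\le C_U\varepsilon,\qquad\|w\|_2^2\le C_0(\|f\|_{H^1}+C_U\varepsilon),$$
and $|\{x\in U:\T w(x)\in Y\}|\le\varepsilon$. Here $C_U$ depends only on $U$ and $\G$.
\end{lemma}

\begin{proof}
Fix $x_0\in\G$ with $x_0U\cap U=\emptyset$. Let $Z$ be the set of measurable $\zeta$ which vanish off $U$ and satisfy $|\zeta|\le\varepsilon$. For $\zeta\in Z$ put
$$f_\zeta=f+\zeta-\zeta(x_0^{-1}\,\cdot).$$
Then $f_\zeta=\zeta$ on $U$. The difference $f_\zeta-f$ is a multiple of an atom, and $\|f_\zeta-f\|_{H^1}\le C_U\varepsilon$. Define
$$\mathcal E(\zeta)=\min\{\|w\|_2^2:\Phi(\T w)=f_\zeta\}.$$
By \eqref{solv} and \eqref{weak}, the minimum exists and is at most $\mathcal E^*:=C_0(\|f\|_{H^1}+C_U\varepsilon)$.

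\smallskip
\emph{Step 1: choice of parameters.} Let $C_1=C_Y+1$. Choose $0<\theta<1$ so that $\theta_1=\theta(|U|+1)$ satisfies
\begin{align}\label{theta}
(16C_1+2)\theta_1\le\varepsilon/2 .
\end{align}
For $0<\eta<1$, let $\Psi$ be the even convex function with
$$\Psi(0)=\Psi'(0)=0,\qquad\Psi''(s)=\frac{\theta}{|s|+\eta}.$$
Since $\Psi(\varepsilon/2)\to\infty$ as $\eta\to0$, we can fix $\eta$ with
\begin{align}\label{eta}
\Psi(\varepsilon/2)\ge2(\mathcal E^*+1)/\varepsilon .
\end{align}

Take $e_1,\dots,e_K$ as in \eqref{deg} for this $\eta$. Replacing $C_Y$ by $C_1$ in \eqref{deg} leaves a margin of at least $\eta$. The number $p_e(y)$ is Lipschitz in $(e,y)$ on bounded sets, and mean zero test functions are dense in $L^2$. So we may assume that the $e_i$ lie in $C_c^\infty(\G)$ and have mean zero. By compactness of $Y$, we may also assume that the $a_i(y)$ are Borel functions.

Choose $\gamma>0$ with $\gamma^2K\eta^{-1}\sup_Y|Jy|^2\le C_1$. Let $\nu_i$ be given by Lemma \ref{lem osc}, and put
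$$\nu^r=K^{-1/2}\sum_i\nu_i^r,\qquad\beta=(K/\eta)^{1/2}\max_i\|\nu_i\|_\infty .$$
Finally choose $0<\sigma<1$ with
\begin{align}\label{sigma}
4\sigma\|\nu^1\|_\infty\le\min(\varepsilon,\eta),\qquad\sigma\beta\|J\|\|\T\|_{2\to2}^2\le1 .
\end{align}

\emph{Step 2: an almost extremal datum.} Choose $\zeta\in Z$ at which the functional $\mathcal E(\zeta)-\int_U\Psi(\zeta)\,dx$ is within $\theta\sigma^2$ of its supremum over $Z$. Comparison with $0\in Z$ gives $\int_U\Psi(\zeta)\le\mathcal E^*+1$. By \eqref{eta}, the set $U_0=\{x\in U:|\zeta(x)|\le\varepsilon/2\}$ satisfies
\begin{align}\label{U0}
|U\setminus U_0|\le\varepsilon/2 .
\end{align}
Put
$$\mu=|\zeta|+\eta,\qquad\zeta_r=\zeta+\sigma\mu^{1/2}\chi_{U_0}\nu^r .$$
Since $\mu\le2$, \eqref{sigma} gives $|\zeta_r-\zeta|\le\frac12\min(\varepsilon,\eta)$. Hence $\zeta_r\in Z$, and $\Psi''\le2\theta/\mu$ between $\zeta$ and $\zeta_r$. By Taylor's formula,
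$$\Psi(\zeta_r)-\Psi(\zeta)\le\Psi'(\zeta)(\zeta_r-\zeta)+\theta\sigma^2(\nu^r)^2 .$$
Integrating over $U$, and using \eqref{osc1} and the choice of $\zeta$, we get
$$\limsup_{r\to0}\mathcal E(\zeta_r)\le\mathcal E(\zeta)+\theta_1\sigma^2 .$$

Let $w_r$ be a minimiser for $\mathcal E(\zeta_r)$. We restrict $r$ to a sequence tending to $0$ along which $w_r\rightharpoonup w$. By \eqref{weak}, $\Phi(\T w)=f_\zeta$. Thus $\mathcal E(\zeta)\le\|w\|_2^2\le\mathcal E^*$, and $v_r=w_r-w$ satisfies
\begin{align}\label{defect}
\limsup_{r\to0}\|v_r\|_2^2=\limsup_{r\to0}\|w_r\|_2^2-\|w\|_2^2\le\theta_1\sigma^2 .
\end{align}

\emph{Step 3: testing the equation.} Write $y=\T w$ and $U_1=\{x\in U_0:y(x)\in Y\}$. On $U$ we have $\Phi(y)=\zeta$ and
\begin{align}\label{expand}
\zeta_r-\zeta=2\langle Jy,\T v_r\rangle+\Phi(\T v_r).
\end{align}
We integrate this identity against
$$b_r=(K/\mu)^{1/2}\chi_{U_1}\sum_ia_i(y)\nu_i^r ,$$
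which satisfies $|b_r|\le\beta$. For the left side, \eqref{osc1} gives
$$\int b_r(\zeta_r-\zeta)=\sigma\int_{U_1}\sum_ia_i(y)(\nu_i^r)^2\longrightarrow\sigma|U_1| .$$

The first term on the right contributes $2\langle\T^t\sum_i\nu_i^rz_i,v_r\rangle$, where
$$z_i=(K/\mu)^{1/2}\chi_{U_1}a_i(y)Jy .$$
On $U_1$ we have $\mu=|\Phi(y)|+\eta$. So \eqref{deg} gives $\sum_iN_i(z_i)^2\le C_1\chi_{U_1}$. The choice of $\gamma$ gives $\gamma^2\sum_i|z_i|^2\le C_1\chi_{U_1}$. By \eqref{osc2} and \eqref{defect}, this contribution has upper limit at most $4\sigma(C_1\theta_1|U_1|)^{1/2}$.

By \eqref{defect} and \eqref{sigma}, the contribution of the last term of \eqref{expand} has upper limit at most $\sigma\theta_1$. Dividing by $\sigma$, we obtain
$$|U_1|\le4(C_1\theta_1|U_1|)^{1/2}+\theta_1\le\tfrac12|U_1|+(8C_1+1)\theta_1 .$$
Hence $|U_1|\le\varepsilon/2$ by \eqref{theta}. Together with \eqref{U0}, this proves the lemma.
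\end{proof}

The exceptional set in Lemma \ref{lem avoid} is small, but it may carry much of the energy. We remove it by a cut-off of small BMO norm.

\begin{proposition}\label{prop sign}
Let $f\in H^1(\G)$ vanish on a bounded open set $U$. There is $w$ such that
$$\Phi(\T w)=f,\qquad\|w\|_2^2\le C_0\|f\|_{H^1},\qquad q(\T w)\le0\ \text{ a.e. on }U .$$
\end{proposition}

\begin{proof}
For $L\ge2$, let $w_L$ be given by Lemma \ref{lem avoid} with $\varepsilon=1/L$ and
$$Y=\{y:|y|\le L,\ q(y)\ge1/L\}.$$
Pass to a subsequence with $w_L\rightharpoonup w$. The first two assertions then hold.

Let $B_L=\{x\in U:q(\T w_L)\ge1/L\}$. Chebyshev's inequality gives $|B_L|\le L^{-1}+L^{-2}\|\T w_L\|_2^2\to0$. For large $L$ put
$$\psi_L=\min\Big\{1,\ \frac{2\log M\chi_{B_L}}{\log|B_L|}\Big\},$$
with $\psi_L=1$ if $|B_L|=0$. Then $0\le\psi_L\le1$, $\psi_L=0$ a.e. on $B_L$, and $\|\psi_L\|_{\rm BMO}\to0$. The weak type $(1,1)$ of $M$ gives $|\{\psi_L\ne1\}|\lesssim|B_L|^{1/2}$. It follows that $\psi_Lw_L\rightharpoonup w$. By \eqref{upper},
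$$\|\T(\psi_Lw_L)-\psi_L\T w_L\|_2\to0 .$$

Fix $\varphi\in C_c^\infty(U)$ and let $I(v)=\int\varphi^2q(\T v)$. Since $\psi_L^2\,q(\T w_L)\le1/L$ a.e. on $U$, we have $\limsup_LI(\psi_Lw_L)\le0$.

As in Tartar's theorem on quadratic forms \cite{T}, $I$ is sequentially weakly lower semicontinuous. Indeed, $\varphi\T v=\T(\varphi v)+[\varphi,\T]v$, and the commutator is compact. So $I(v)$ differs from $\int q(\T(\varphi v))$ by a sequentially weakly continuous term. By (i), the latter integral is a non-negative bounded quadratic form in $v$, hence weakly lower semicontinuous. We conclude that $\int\varphi^2q(\T w)\le0$ for every $\varphi\in C_c^\infty(U)$, which is the third assertion.
\end{proof}

\subsection{Concentrated data}

Let $D_jw=2^{-jQ/2}\,w\circ\delta_{2^{-j}}$ for $j\in\mathbb Z$. These operators are unitary and commute with $\T$. Since $\sum_j\omega(\delta_{2^j}x)\lesssim1$, we have
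\begin{align}\label{sum}
\sum_j\|D_jw\|_{L^2(\omega)}^2\lesssim\|w\|_2^2 .
\end{align}
Condition (i) gives no lower bound for $\int q(\T w)$ in terms of $\|w\|_2^2$. The next lemma is a substitute.

\begin{lemma}\label{lem bessel}
Let $e\in C_c^\infty(\G,\R^k)$ and $\varepsilon>0$. There is $C_{e,\varepsilon}$ such that, for all $w\in L^2(\G,\R^k)$,
$$\sum_j|\langle D_jw,e\rangle|^2\le\varepsilon\|w\|_2^2+C_{e,\varepsilon}\int_\G q(\T w)\,dx .$$
\end{lemma}

\begin{proof}
Let $\widetilde\Delta$ be the right-invariant sub-Laplacian, and let $E_i$ be the spectral projection of $-\widetilde\Delta$ for $[4^i,4^{i+1})$. Then $\sum_{i\in\mathbb Z}E_i=I$ and $E_iD_j=D_jE_{i+j}$. Put $\|v\|_*=\sum_i\|E_iv\|_2$. We have $|\langle D_jw,v\rangle|\le\sum_i\|E_{i+j}w\|_2\|E_iv\|_2$, so Minkowski's inequality gives
\begin{align}\label{bessel}
\sum_j|\langle D_jw,v\rangle|^2\le\|v\|_*^2\|w\|_2^2 .
\end{align}
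Moreover $\|e\|_*<\infty$. Indeed, $\|E_ie\|_2\le4^{-i}\|\widetilde\Delta e\|_2$, and the scaling of the heat kernel gives
$$\|E_ie\|_2\lesssim\|\exp(4^{-i}\widetilde\Delta)e\|_2\lesssim2^{iQ/2}\|e\|_1 .$$

Let $\mathcal Q$ be the bounded self-adjoint operator with $\langle\mathcal Qw,w\rangle=\int q(\T w)$. Let $P_\tau$ be its spectral projection for $[0,\tau]$. By (i), $\mathcal Q$ is non-negative and injective, so $P_\tau\to0$ strongly as $\tau\to0$.

The operator $\mathcal Q$ commutes with dilations and with left translations. The heat semigroup of $\widetilde\Delta$ consists of averages of left translations. Hence $P_\tau$ commutes with all $D_j$ and all $E_i$. By dominated convergence,
$$\|P_\tau e\|_*=\sum_i\|P_\tau E_ie\|_2\to0\qquad(\tau\to0).$$
Now $\langle D_jw,e\rangle=\langle D_jw,P_\tau e\rangle+\langle D_j(I-P_\tau)w,e\rangle$. By \eqref{bessel},
$$\sum_j|\langle D_jw,e\rangle|^2\le2\|P_\tau e\|_*^2\|w\|_2^2+2\|e\|_*^2\,\tau^{-1}\langle\mathcal Qw,w\rangle .$$
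It remains to take $\tau$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0}]
By Lemma \ref{lem open}, it suffices to show that \eqref{solv} is impossible. For a positive integer $N$, let $B_N=B(o,2^{-5N})$, $V=\{1\le\rho<2\}$ and
$$f_N=|B_N|^{-1}\chi_{B_N}-|V|^{-1}\chi_V .$$
Telescoping through the balls $B(o,2^{-j})$ shows that $\|f_N\|_{H^1}\lesssim N$. Apply Proposition \ref{prop sign} with $U=\{2^{-5N}<\rho<1\}$. We obtain $w_N$ with
$$\Phi(\T w_N)=f_N,\qquad\|w_N\|_2^2\lesssim N,\qquad q(\T w_N)\le0\ \text{ a.e. on }U .$$

Let $\psi_N$ be the continuous function which is $0$ off $U$, is $1$ on $\{2^{-4N}\le\rho\le2^{-N}\}$, and is affine in $\log\rho$ on the two remaining annuli. Then $\|\psi_N\|_{\rm BMO}\lesssim1/N$. By \eqref{upper},
\begin{align}\label{small}
\int q\big(\T(\psi_Nw_N)\big)=\int\psi_N^2\,q(\T w_N)+O\big(N^{-1}\|w_N\|_2^2\big)\le C,
\end{align}
with $C$ independent of $N$.

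Fix $e\in C_c^\infty(\G\setminus\{o\},\R^k)$. If $N$ is large and $2N\le j<3N$, then $\psi_N=1$ on $\delta_{2^{-j}}(\operatorname{supp}e)$. Thus $\langle D_jw_N,e\rangle=\langle D_j(\psi_Nw_N),e\rangle$. Lemma \ref{lem bessel} and \eqref{small} give
\begin{align}\label{littleo}
\sum_{2N\le j<3N}|\langle D_jw_N,e\rangle|^2=o(N)\qquad(N\to\infty).
\end{align}

Now fix $\varphi\in C_c^\infty(B(o,2))$ with $\varphi=1$ on $B(o,1)$. For $2N\le j<3N$ we have $\int(\varphi\circ\delta_{2^j})f_N=1$. Using \eqref{exchange}, rescaling and summing over $j$, we get
$$N=\sum_{2N\le j<3N}\big\langle[\varphi,\T]D_jw_N,\ D_jJ\T w_N\big\rangle .$$
Apply Lemma \ref{lem compact} to the entries of $\T$, and then use \eqref{sum}. For each $\varepsilon>0$ we obtain finitely many vector-valued test functions $e_l,e'_l$, supported away from $o$ and independent of $N$, such that
$$N\le C\varepsilon N+\sum_l\Big(\sum_{2N\le j<3N}|\langle D_jw_N,e_l\rangle|^2\Big)^{1/2}\Big(\sum_j|\langle D_jJ\T w_N,e_l'\rangle|^2\Big)^{1/2}.$$
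Here $C$ is independent of $\varepsilon$ and $N$. For each $l$, the first factor is $o(N^{1/2})$ by \eqref{littleo}, and the second is at most $C_lN^{1/2}$ by \eqref{sum}. Taking $\varepsilon=1/(2C)$ gives $N\le N/2+o(N)$, a contradiction. This proves Theorem \ref{thm0}.
\end{proof}

\section{Failure of strong factorisation of $H^1(\G)$ and proof of Theorem \ref{thm1}}

We begin with general determinants. For $A,B\in\SI$ and $z=(z_1,z_2)\in\R^2$, put
$$S_z=z_2A^t-z_1B^t .$$

\begin{proposition}\label{prop det}
Let $A,B\in\SI$ with $A^tB=B^tA$. Suppose there is a quadratic form $q_0$ on $\R^2$ such that
\begin{enumerate}
\item[(a)] $\int_\G q_0(Ag,Bg)\,dx>0$ for every non-zero $g\in L^2(\G)$;
\item[(b)] $S_z$ is not bounded below on $L^2(\G)$ whenever $q_0(z)>0$.
\end{enumerate}
Then $\{Ag\,Bh-Bg\,Ah:g,h\in L^2(\G)\}$ is meagre in $H^1(\G)$.
\end{proposition}

\begin{proof}
Let $\T(g,h)=(Ag,Bg,Ah,Bh)$. For $y=(y',y'')\in\R^2\times\R^2$, put
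$$\Phi(y)=y_1'y_2''-y_2'y_1'',\qquad q(y)=q_0(y')+q_0(y'').$$
Then \eqref{null} follows from $A^tB=B^tA$, and (i) of Theorem \ref{thm0} follows from (a). Since $Jy=\frac12(y_2'',-y_1'',-y_2',y_1')$, we have
\begin{align}\label{pe}
4p_e(y)^2=\|S_{y'}e\|_2^2+\|S_{y''}e\|_2^2 .
\end{align}

To verify (ii), let $Y\subset\{q>0\}$ be compact. In this proof constants may depend on $Y$. Up to sign, the unit vectors with $q_0>0$ form an arc $\Gamma$ of length at most $\pi$. Divide $\Gamma$ into $K$ equal arcs, with midpoints $\tau_1,\dots,\tau_K$. By (b) there are unit vectors $e_i$ with $\|S_{\tau_i}e_i\|_2\le1/K$. As $S_z$ is linear in $z$,
\begin{align}\label{Sz}
\|S_ze_i\|_2\lesssim|z|/K+\operatorname{dist}(z,\R\tau_i).
\end{align}

Let $y\in Y$. By symmetry we may assume $q_0(y'')\ge\frac12\min_Yq$. Then $|y''|\gtrsim1$, and $y''\in\R\tau$ for some $\tau\in\Gamma$. Also
$$\operatorname{dist}(y',\R\tau)=|\Phi(y)|/|y''|\lesssim|\Phi(y)| .$$
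Let $\ell=\min\{K,\lfloor K|\Phi(y)|\rfloor+1\}$. Since $\Phi$ is bounded on $Y$, we have $\ell/K\approx|\Phi(y)|+1/K$.

Choose $\ell$ indices $i$ with $|\tau_i-\tau|\le\pi\ell/K$. For these indices, \eqref{pe} and \eqref{Sz} give $p_{e_i}(y)\lesssim\ell/K$. Put $a_i=1/\ell$ for them, and $a_i=0$ otherwise. Then
$$K\sum_ia_i^2p_{e_i}(y)^2\lesssim\frac K\ell\Big(\frac\ell K\Big)^2\lesssim|\Phi(y)|+\frac1K .$$
Taking $K\ge1/\eta$ gives \eqref{deg}, and Theorem \ref{thm0} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The spectrum is not a single point, since that point would be an eigenvalue. As $\Pi_{aT+cI}=a\Pi_T$, we may assume that it is $[-1,1]$. Apply Proposition \ref{prop det} with
$$A=I,\qquad B=T,\qquad q_0(z)=z_1^2-z_2^2 .$$
Since $\pm1$ are not eigenvalues, the spectral theorem gives $\|Tg\|_2<\|g\|_2$ for $g\ne0$. This is hypothesis (a). If $q_0(z)>0$, then $z_2/z_1$ lies in the spectrum of the self-adjoint operator $T$. So $S_z=z_2I-z_1T$ is not bounded below, which is hypothesis (b). This proves the general statement.

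For an even symbol on $\R^n$, the symbol is real, so $T$ is self-adjoint. If it is non-constant, then $n\geq2$ and the spectrum is the image of the connected sphere. If it is also real-analytic, then its level sets are null, so $T$ has no eigenvalues. This proves part (a) of the theorem.

We turn to $T=R_j^tR_j$. If $Q=2$, then $\G=\R^2$ and part (a) applies. So let $Q\ge3$, and write $\Lambda=(-\Delta)^{1/2}$. We use the Sobolev inequalities of \cite{F}:
\begin{align}\label{sob}
\Lambda^{-1}:L^{2Q/(Q+2)}\to L^2,\qquad\Lambda^{-1}:L^2\to L^{2Q/(Q-2)} .
\end{align}

Since $\sum_iR_i^tR_i=I$, we have $0\le T\le I$. Each $R_i$ is injective. Indeed, if $R_ig=0$, then $\Lambda^{-1}g\in L^{2Q/(Q-2)}$ is invariant under right translation by $\exp(s\X_i)$ for all $s\in\R$, so it vanishes. Now
$$\langle Tg,g\rangle=\|R_jg\|_2^2,\qquad\langle(I-T)g,g\rangle=\sum_{i\ne j}\|R_ig\|_2^2 .$$
As $n\ge2$, neither $0$ nor $1$ is an eigenvalue.

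It remains to show that $\xi_j^2$ lies in the spectrum for every unit vector $\xi\in\R^n$. For this we use complex-valued functions. Let $\phi$ be the unitary character of $\G$ with $\X_l\phi={\rm i}\xi_l\phi$ for all $l$, and let $\X_\xi=\sum_l\xi_l\X_l$. For $\vartheta\in C_c^\infty(\G)$ write $\vartheta_r=r^{-Q/2}\vartheta\circ\delta_{1/r}$. Then
$${\rm i}\phi\vartheta_r=\X_\xi(\phi\vartheta_r)-r^{-1}\phi\,(\X_\xi\vartheta)_r .$$
The operator $\Lambda^{-1}\X_\xi=-\sum_l\xi_lR_l^t$ is bounded on $L^2$. The last term above is bounded in $L^{2Q/(Q+2)}$, uniformly in $r$. So \eqref{sob} gives
\begin{align}\label{wave}
\sup_{r>0}\|\Lambda^{-1}(\phi\vartheta_r)\|_2<\infty\qquad\text{for every }\vartheta\in C_c^\infty(\G).
\end{align}

Take $\|\vartheta\|_2=1$ and $u_r=\phi\vartheta_r$. In $(\X_j^2-\xi_j^2\Delta)u_r$, the terms in which both derivatives fall on $\phi$ cancel. What remains is $r^{-1}\phi\vartheta'_r+r^{-2}\phi\vartheta''_r$, with fixed $\vartheta',\vartheta''\in C_c^\infty(\G)$. By \eqref{wave},
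$$(T-\xi_j^2)\Lambda u_r=-\Lambda^{-1}(\X_j^2-\xi_j^2\Delta)u_r\to0\quad\text{in }L^2\qquad(r\to\infty).$$
On the other hand, $\|\Lambda u_r\|_2\ge\|\X_\xi u_r\|_2\to1$. Hence the spectrum is $[0,1]$. This completes the proof of Theorem \ref{thm1}.
\end{proof}

\section{Application: compensated compactness and proof of Theorem \ref{thm2}}

\subsection{Determinants on $\R^n$}

\begin{proof}[Proof of Theorem \ref{thm2}(a)]
Let $a,b$ be the symbols of $A,B$. The condition $A^tB=B^tA$ means that $\bar ab$ is real. We may assume that $A$ and $B$ are linearly independent over $\R$, since otherwise the determinant is zero. The operator $S_z$ fails to be bounded below exactly when $z_2a-z_1b$ has a zero on the unit sphere.

If this happens for every $z\ne0$, then Proposition \ref{prop det} applies with $q_0(z)=|z|^2$. Its hypothesis (a) holds because $a\ne0$ a.e., by analyticity.

Otherwise, we make an invertible real linear change of the pair $(A,B)$ so that $a$ has no zeros on the sphere. This only multiplies the determinant by a non-zero constant. The ratio $b/a$ is now real, even, real-analytic and non-constant. So $n\ge2$, and its range is a compact interval. After a second linear change, this interval is $[-1,1]$. Then $|b|<|a|$ a.e., and $z_2a-z_1b$ has a zero whenever $|z_2|<|z_1|$. Proposition \ref{prop det} applies with $q_0(z)=z_1^2-z_2^2$.
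\end{proof}

\subsection{The pressure term on $\R^3$}

\begin{proof}[Proof of Theorem \ref{thm2}(b)]
Let $\mathbb P$ be the Leray projection. Its symbol $\mathbb P_\xi$ is the orthogonal projection onto $\xi^\perp$. The divergence-free fields in $\dot W^{1,2}(\R^3,\R^3)$ are, up to constants, $u=(-\Delta)^{-1/2}\mathbb Pw$ with $w\in L^2(\R^3,\R^3)$. Put
$$\T w=\big((\partial_iu_j)_{i,j},\,w\big).$$
For $y=(F,v)\in\R^{3\times3}\times\R^3$, let $\Phi(y)=\operatorname{tr}F^2$ and $q(y)=|y|^2$. Condition \eqref{null} follows by integration by parts, and (i) is clear.

Let $Y$ be any compact set, and allow constants to depend on $Y$. With the unitary Fourier transform and $\xi'=\xi/|\xi|$, we have
$$p_e(y)^2=\int_{\R^3}|\mathbb P_\xi F\xi'|^2\,|\hat e(\xi)|^2\,d\xi .$$
Every real $3\times3$ matrix $F$ has a real unit eigenvector $\xi_F$, with eigenvalue $\lambda$ say. Since $\mathbb P_\xi F\xi'=\mathbb P_\xi(F-\lambda)(\xi'\mp\xi_F)$,
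$$|\mathbb P_\xi F\xi'|\le2\|F\|\min_\pm|\xi'\mp\xi_F| .$$

Let $\xi_1,\dots,\xi_K$ be a maximal $\tau$-separated subset of the unit sphere, with $\tau$ small, so that $K\approx\tau^{-2}$. Choose real unit vectors $e_i\in L^2(\R^3)$ with $\hat e_i$ supported where $\min_\pm|\xi'\mp\xi_i|\le\tau$.

Given $y=(F,v)\in Y$, list the points $\xi_i$ by increasing distance from $\xi_F$ as $\xi_{i(1)},\dots,\xi_{i(K)}$. Comparing areas gives $|\xi_{i(l)}-\xi_F|\lesssim\tau\sqrt l$. Hence $p_{e_{i(l)}}(y)^2\lesssim l/K$. Put $H_K=\sum_{l\le K}1/l$ and $a_{i(l)}=1/(lH_K)$. Then $\sum_ia_i=1$, and
$$K\sum_ia_i^2p_{e_i}(y)^2\lesssim\frac1{H_K^2}\sum_{l\le K}\frac1l=\frac1{H_K}.$$
The right side tends to $0$ as $\tau\to0$, uniformly on $Y$. Thus $Y$ is degenerate, and Theorem \ref{thm0} applies. This completes the proof of Theorem \ref{thm2}.
\end{proof}

\end{document}
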